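\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand\eps{\varepsilon}
\newcommand\Ex{\mathbb{E}}
\renewcommand\Pr{\mathbb{P}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[Set-colouring Ramsey numbers]{A short proof of the lower bound for set-colouring Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_{r,s}(k)$ be the smallest $n$ such that, whenever every edge of $K_n$ is given $s$ out of $r$ colours, some colour appears on all the edges of a $k$-clique. Arag\~ao, Collares, Marciano, Martins and Morris proved that $R_{r,s}(k) \ge 2^{\Omega(\eps^2 rk)}$, where $\eps = (r-s)/r$, provided that $r-s$ and $\eps k$ are both at least $C\log r$.

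We give a short proof of their theorem, which needs no lower bound on $r-s$. The main step is to order each set of $k$ vertices so that its edges can be treated independently. With a separate argument for small $k$, we also obtain the bound for all $k \ge 3/\eps$, as they conjectured.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Ramsey number $R_r(k)$ is the smallest $n$ for which the edges of $K_n$ cannot be coloured with $r$ colours without creating a monochromatic $K_k$. Classical arguments of Erd\H{o}s and Szekeres~\cite{ESz35} and of Lefmann~\cite{L} place it between $2^{\Omega(kr)}$ and $r^{O(kr)}$. This note concerns the version of the problem in which an edge carries several colours at once.

\begin{defn}
Let $r > s \ge 1$. Given $\chi \colon E(K_n) \to \binom{[r]}{s}$, a clique is \emph{monochromatic in colour $i$} if $i \in \chi(uv)$ for each of its edges $uv$. The \emph{set-colouring Ramsey number} $R_{r,s}(k)$ is the smallest $n$ for which every such $\chi$ has a monochromatic clique on $k$ vertices.
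\end{defn}

The case $s = r-1$ goes back to Erd\H{o}s, Hajnal and Rado~\cite{EHR}, and Erd\H{o}s and Szemer\'edi~\cite{ESz} proved that $2^{\Omega(k/r)} \le R_{r,r-1}(k) \le r^{O(k/r)}$ for large $k$. For general $s$, and $k$ large in terms of $r$, Conlon, Fox, He, Mubayi, Suk and Verstra\"ete~\cite{CFHMSV} obtained the bounds
\begin{equation}\label{eq:CFHMSV}
\exp\bigg( \frac{c'k(r-s)^3}{r^2} \bigg) \le R_{r,s}(k) \le \exp\bigg( \frac{ck(r-s)^2}{r} \log \frac{r}{\min\{s,r-s\}} \bigg),
\end{equation}
where $c,c' > 0$ are absolute constants. Their lower bound comes from error-correcting codes; see~\cite{CFPZ,LN} for later work on this connection.

Write $\eps = (r-s)/r$. Arag\~ao, Collares, Marciano, Martins and Morris~\cite[Theorem~1.2]{ACMMM} reduced the gap between the exponents in~\eqref{eq:CFHMSV} to the logarithmic factor. They showed that $\log R_{r,s}(k) = \Omega\big( k(r-s)^2/r \big)$ whenever $s \le r - C\log r$ and $k \ge (C/\eps)\log r$, for a large constant~$C$. Our purpose is to give a simpler proof of their theorem, in the following form. (All logarithms are natural, and the constants have not been optimised.)

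\begin{theorem}\label{thm:main}
Set $C = 10^5$ and $\delta = 1/8000$. If $r > s \ge 1$ and $\eps = (r-s)/r$, then
\begin{equation}\label{eq:main}
R_{r,s}(k) \ge \exp\bigg( \frac{\delta k (r-s)^2}{r} \bigg)
\end{equation}
for every $k \ge (C/\eps)\log(2/\eps)$.
\end{theorem}

Since $2/\eps \le 2r \le r^2$, the hypothesis holds whenever $k \ge (2C/\eps)\log r$. Theorem~\ref{thm:main} therefore contains the theorem of~\cite{ACMMM}, and removes its restriction on $s$. The proof, given in Sections~\ref{sec:construction} and~\ref{sec:proof}, uses only the union bound and Markov's inequality.

It was conjectured in~\cite[Conjecture~5.1]{ACMMM} that $k \ge 3/\eps$ is the only hypothesis needed. In Section~\ref{sec:small}, which plays no part in the proof of Theorem~\ref{thm:main}, we treat the remaining values of $k$ and so confirm this conjecture.

\begin{theorem}\label{thm:all}
With a smaller absolute constant $\delta > 0$, the bound~\eqref{eq:main} holds for all $r > s \ge 1$ and $k \ge 3/\eps$.
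\end{theorem}

\section{The construction}\label{sec:construction}

We use the colouring introduced in~\cite{ACMMM}, which builds on the method of Alon and R\"odl~\cite{AR} and on the random blow-ups of Wigderson~\cite{W} and Sawin~\cite{S}. Each colour has its own partition of the vertex set, and a random graph on the parts indicates where that colour should be left out. We will fix the partitions in advance, so that only the graphs are random.

Let $r$, $s$ and $k$ be as in Theorem~\ref{thm:main}, and set
$$d = r - s = \eps r, \qquad p = \frac{\eps}{24}, \qquad m = \big\lceil e^{\eps k/500} \big\rceil \qquad \text{and} \qquad n = \big\lfloor e^{\eps dk/8000} \big\rfloor.$$
Our aim is to show that $R_{r,s}(k) > n$. The assumption $\eps k \ge 10^5 \log(2/\eps)$ implies that $e^{\eps k/2000}$ exceeds both $8e \cdot \eps k$ and $\eps^{-2}$, and so we have
\begin{equation}\label{eq:parameters}
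\frac{8ek}{\eps} \le \sqrt{m}, \qquad m \le e^{\eps k/400} \qquad \text{and} \qquad n \le m^{d/16}.
\end{equation}

The partitions are described by maps $\phi_1,\ldots,\phi_r \colon [n] \to [m]$. Given an ordering of a set $S \subset [n]$, call $v \in S$ a \emph{repeat in colour $i$} if $\phi_i(v) = \phi_i(u)$ for some earlier vertex $u \in S$. We need just one property of the maps.

\begin{defn}\label{def:separating}
The maps $\phi_1,\ldots,\phi_r$ are \emph{separating} if every set of at most $k$ vertices has an ordering in which each vertex is a repeat in fewer than $d/4$ colours.
\end{defn}

Fix separating maps, which exist by Lemma~\ref{lem:maps} below, and for each edge $uv$ of $K_n$ let
$$\kappa(uv) = \big\{ i \in [r] : \phi_i(u) \ne \phi_i(v) \big\}.$$
Applying Definition~\ref{def:separating} to the set $\{u,v\}$ shows that $|\kappa(uv)| > r - d/4 > s$.

Now let $H_1,\ldots,H_r$ be independent copies of the random graph $G(m,p)$. Let $G_i$ be the graph on $[n]$ in which $u$ and $v$ are adjacent when $\phi_i(u)\phi_i(v) \in E(H_i)$. We would like to keep colour $i$ off the edges of $G_i$, so we put
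$$\chi'(uv) = \big\{ i \in \kappa(uv) : uv \notin E(G_i) \big\},$$
and call the edge $uv$ \emph{bad} if $|\chi'(uv)| < s$.

\begin{defn}\label{def:colouring}
Let $\chi(uv)$ consist of the $s$ smallest elements of $\kappa(uv)$ if $uv$ is bad, and of the $s$ smallest elements of $\chi'(uv)$ otherwise.
\end{defn}

Every edge now has exactly $s$ colours. If a $k$-set $S$ is monochromatic in colour $i$, then $\phi_i$ is injective on $S$ and every edge of $G_i[S]$ is bad. For a typical $H_i$, injectivity forces $G_i[S]$ to have $\Omega(\eps k^2)$ edges. We will show that these edges are all bad with probability at most $2^{-\Omega(\eps dk^2)}$, which is small enough for a union bound over $S$.

The analysis differs from that of~\cite{ACMMM} in two ways. First, the vertices are ordered there by their degrees in a graph $F$ of bad edges. A degree-weighted count of repeats must then be controlled for every $F$, which is done by a dyadic decomposition and a choice of `bottleneck event'. Our ordering depends only on the maps, and gives \emph{every} vertex few repeats, so each edge can be handled on its own. Second, we do not bound the total number of bad edges in $S$. Only the edges of $G_i[S]$ matter, and these are known once $H_i$ is revealed. This removes the union bound over $F$, which is the source of the condition $s \le r - C\log r$.

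The other ingredients of Section~\ref{sec:proof} have counterparts in~\cite{ACMMM}: counting repeats, keeping one vertex from each part to gain independence, and Lemma~\ref{lem:dense}. The way we find the ordering is the standard `unique neighbour' and `peeling' argument for expanders. It is familiar from Siegel's highly independent hash functions~\cite{Si} (see also~\cite{CPT}) and from expander codes~\cite{SS}.

\section{The proof}\label{sec:proof}

We will twice use the following estimate. Suppose that $N$ events are revealed in turn, and that each has probability at most $\theta$, whatever has been revealed before it. If $x > eN\theta$ then, by the union bound, the probability that at least $x$ of them occur is at most
\begin{equation}\label{eq:tail}
\binom{N}{\lceil x \rceil} \theta^{\lceil x \rceil} \le \bigg( \frac{eN\theta}{x} \bigg)^{x}.
\end{equation}
Our first step is to find the maps.

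\begin{lemma}\label{lem:maps}
There exist separating maps $\phi_1,\ldots,\phi_r \colon [n] \to [m]$.
\end{lemma}

\begin{proof}
Call a non-empty set $A \subset [n]$ \emph{crowded} if each $v \in A$ satisfies $\phi_i(v) \in \phi_i(A \setminus \{v\})$ for at least $d/4$ colours $i$. It suffices to find maps for which no set of size at most $k$ is crowded. Indeed, each non-empty set of size at most $k$ then has a vertex that shares its image with another member in fewer than $d/4$ colours. We put this vertex last, and order the rest by induction.

Choose all the values $\phi_i(v)$ independently and uniformly from $[m]$. A single vertex is never crowded, so fix a set $A$ of size $a$, where $2 \le a \le k$, and order it arbitrarily. If exactly $b \ge 2$ vertices of $A$ have a given image under $\phi_i$, then $b - 1 \ge b/2$ of them are repeats in colour $i$. Hence, if $A$ is crowded, then $v$ is a repeat in colour $i$ for at least $ad/8$ of the $ar$ pairs $(v,i) \in A \times [r]$. When the values are revealed in order, each pair gives a repeat with conditional probability at most $k/m$. By~\eqref{eq:tail} and~\eqref{eq:parameters},
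$$\Pr\big( A \text{ is crowded} \big) \le \bigg( \frac{8ek}{\eps m} \bigg)^{ad/8} \le m^{-ad/16} \le n^{-a}.$$
The expected number of crowded sets of size at most $k$ is thus at most $\sum_{a \ge 2} 1/a! < 1$.
\end{proof}

From now on the maps are fixed. The next lemma is the heart of the proof. It says that within a $k$-set we may treat the edges as being bad independently, each with probability at most $2^{-d}$, even after revealing one of the random graphs.

\begin{lemma}\label{lem:bad}
Let $i \in [r]$, let $H$ be a graph on $[m]$, and let $F \subset K_n$ be a graph with at most $k$ vertices. Then
$$\Pr\big( \text{every edge of $F$ is bad} \;\big|\; H_i = H \big) \le 2^{-d \cdot e(F)}.$$
\end{lemma}

\begin{proof}
Order $V(F)$ as in Definition~\ref{def:separating}. For each $uv \in E(F)$, let $J(uv)$ be the set of colours $j \ne i$ in which neither $u$ nor $v$ is a repeat, and define
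$$X_{uv} = \big| \big\{ j \in J(uv) : uv \in E(G_j) \big\} \big|.$$
Each map $\phi_j$ is injective on the vertices of $F$ that are not repeats in colour $j$. It follows that $J(uv) \subset \kappa(uv)$, and that $\phi_j$ sends the edges $uv$ with $j \in J(uv)$ to distinct pairs in $[m]$. The variables $X_{uv}$ are therefore mutually independent and independent of $H_i$, and $X_{uv} \sim \mathrm{Bin}(|J(uv)|,p)$.

If $uv$ is bad, then at least $d+1$ colours are missing from $\chi'(uv)$. Fewer than $d/2 + 1$ colours lie outside $J(uv)$, and every missing colour in $J(uv)$ is counted by $X_{uv}$, so $X_{uv} \ge d/2$. By~\eqref{eq:tail},
$$\Pr\big( X_{uv} \ge d/2 \big) \le \bigg( \frac{2erp}{d} \bigg)^{d/2} = \Big( \frac{e}{12} \Big)^{d/2} \le 2^{-d},$$
and the lemma follows on multiplying over the edges of $F$.
\end{proof}

Set $t = \eps k^2/200$, and call a graph on $[m]$ \emph{dense} if every $k$-set spans at least $t$ edges.

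\begin{lemma}\label{lem:dense}
$G(m,p)$ is dense with probability at least $1/2$.
\end{lemma}

\begin{proof}
Let $Y$ be the number of edges in a fixed $k$-set. Since $k \ge 25$ we have $\frac{p}{2}\binom{k}{2} \ge 2t$, so Markov's inequality gives
$$\Pr( Y < t ) \le 2^t \, \Ex\big[ 2^{-Y} \big] = 2^t (1 - p/2)^{\binom{k}{2}} \le e^{-t}.$$
By~\eqref{eq:parameters} there are at most $m^k \le e^{t/2}$ sets of size $k$, and $e^{-t/2} \le 1/2$.
\end{proof}

The theorem now follows from a union bound.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $i \in [r]$, let $\mathcal{E}_i$ be the event that $H_i$ is dense and some $k$-set is monochromatic in colour $i$. To bound its probability, condition on $H_i = H$ for a dense graph $H$; this determines $G_i$. By Definition~\ref{def:colouring}, a $k$-set $S$ can be monochromatic in colour $i$ only if $\phi_i$ is injective on $S$, so that $e(G_i[S]) \ge t$, and every edge of $G_i[S]$ is bad. Applying Lemma~\ref{lem:bad} with $F = G_i[S]$, and summing over $S$, we obtain
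$$\Pr(\mathcal{E}_i) \le n^k \cdot 2^{-dt} \le 2^{-dt/2} \le 4^{-r},$$
since $n^k \le e^{dt/40}$ and $dt = r(\eps k)^2/200 \ge 4r$.

By Lemma~\ref{lem:dense}, the graphs $H_1,\ldots,H_r$ are all dense with probability at least $2^{-r} > r \cdot 4^{-r}$. So there is an outcome in which they are all dense and none of the events $\mathcal{E}_i$ occurs. The resulting colouring $\chi$ has no monochromatic $K_k$, and hence $R_{r,s}(k) \ge n + 1 > e^{\eps dk/8000}$.
\end{proof}

\section{A construction for small $k$}\label{sec:small}

To prove Theorem~\ref{thm:all} we follow a suggestion from~\cite[Section~5]{ACMMM}: discard the graphs $H_i$, use random partitions with few parts, and allow any colours on the edges that are left with too few. The following estimate controls the dependence between those edges. Given $\ell \ge 2$ and $q \ge 1$, let $Z$ be the number of pairs in $[\ell]$ whose two elements have the same image under a uniformly random map $[\ell] \to [q]$.

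\begin{lemma}\label{lem:moment}
If $q \ge e^{2\ell}$, then $\Ex\big[ e^Z \big] \le \exp\big( \frac{4}{q} \binom{\ell}{2} \big)$.
\end{lemma}

\begin{proof}
For $U \subset [\ell]$ with $|U| \ge 2$, put $w(U) = (e^{|U|/2}/q)^{|U|-1}$. This is $e^{\binom{|U|}{2}}$ times the probability that the map is constant on $U$, and these events are independent for disjoint sets $U$. Summing over the possible families of fibres of size at least two gives
$$\Ex\big[ e^Z \big] \le \prod_U \big( 1 + w(U) \big) \le \exp\Big( \sum_U w(U) \Big).$$
Each pair contributes $e/q$ to the sum. Each larger set contributes at most $e^\ell/q^2$, so together the larger sets contribute at most $(2e)^\ell/q^2 \le 1/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Theorem~\ref{thm:main}, we may assume that $3 \le \eps k < C\log(2/\eps)$. Set
$$(\ell,q) = \begin{cases} (2,\, k-1) & \text{if } \eps k < 4C, \\ \big( \lfloor \eps k/(2C) \rfloor,\, \lceil 8/\eps \rceil \big) & \text{otherwise.} \end{cases}$$
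In both cases we have
$$q(\ell-1) < k, \qquad \ell - 1 \ge \frac{\eps k}{6C} \qquad \text{and} \qquad \Ex\big[ e^Z \big] \le \exp\bigg( \frac{7\eps}{8} \binom{\ell}{2} \bigg).$$
The last inequality holds in the first case because $\Ex[e^Z] = 1 + (e-1)/q$ and $q \ge 2/\eps$. In the second it follows from Lemma~\ref{lem:moment}, since $e^{2\ell} \le 2/\eps \le q$.

Let $d = r-s$ and $n = \lfloor e^{d(\ell-1)/16} \rfloor$, and choose maps $\phi_1,\ldots,\phi_r \colon [n] \to [q]$ independently and uniformly at random. Call an edge $uv$ \emph{bad} if $\phi_i(u) = \phi_i(v)$ for more than $d$ colours $i$. Give each bad edge any $s$ colours, and give every other edge $s$ colours $i$ with $\phi_i(u) \ne \phi_i(v)$.

On a fixed $\ell$-set, the maps define $r$ independent copies of $Z$. If all the edges in the set are bad, then the sum of these copies is at least $d\binom{\ell}{2}$. By Markov's inequality, this has probability at most
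$$e^{-d\binom{\ell}{2}} \, \Ex\big[ e^Z \big]^r \le e^{-d\binom{\ell}{2}/8} \le n^{-\ell}.$$
As $\binom{n}{\ell} < n^\ell$, we can choose the maps so that the bad edges contain no $K_\ell$. In a clique that is monochromatic in colour $i$, any two vertices with the same image under $\phi_i$ span a bad edge. Such a clique therefore has at most $q(\ell-1) < k$ vertices, and so
$$R_{r,s}(k) \ge n + 1 > e^{d(\ell-1)/16} \ge e^{\eps dk/(96C)}.$$
This proves the theorem with $\delta = 1/(96C)$.
\end{proof}

\section{Concluding remarks}

It was observed in~\cite[Section~5]{ACMMM} that when $r-s$ is below $\log r$ the bad edges can have density greater than $\eps$, which appeared to rule out the colouring of Section~\ref{sec:construction} in that range. Lemma~\ref{lem:bad} explains why the colouring still works. A $k$-set may well contain more bad edges than edges of $G_i$, but it is monochromatic in colour $i$ only if all of its edges of $G_i$ are bad.

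The exponents in Theorem~\ref{thm:all} and in the upper bound of~\eqref{eq:CFHMSV} still differ by a factor of order $\log\big( r/\min\{s,r-s\} \big)$. For $s = r-1$ this is the gap in the bounds of Erd\H{o}s and Szemer\'edi, which the present argument does not narrow.

\end{document}
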